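# ON A FINITE GAP EQUATION FOR THE MAGNETIC MASS

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

The static magnetic modes of a hot non-abelian plasma obey a three-dimensional Yang-Mills theory with coupling $g^2$ (that is, $g^2T$ in four-dimensional notation). Its loop expansion is infrared divergent, and a screening mass of order $g^2$ does not appear at any finite order.[1] Gap equations estimate this mass self-consistently. One introduces a loop-counting parameter $\ell$ and a mass term with $m_0^2=(1-\ell)m^2$. The pole of the transverse propagator is expanded in $\ell$ and required to lie at $p^2=-m^2$ for $\ell=1$.

Philipsen made this procedure gauge invariant by taking a gauged non-linear $\sigma$-model as the mass term.[2] For SU($N$) the one-loop solution is

$$m=\left(\tfrac{63}{16}\ln3-\tfrac34\right)a,\qquad a\equiv\frac{g^2N}{8\pi},\tag{1}$$

or $0.28g^2$ for SU(2). Eberlein extended the calculation to two loops, also in the linear Higgs model.[3] The best result so far is the gauge independent two-loop equation of Bieletzki, Lessmeier, Philipsen and Schröder.[4] It is ultraviolet divergent. After minimal subtraction, its solution runs from $0.169g^2N$ to $0.151g^2N$ as the renormalization scale is varied over two decades.

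Jackiw and Pi identified two obstacles to gap equations at higher orders: infinities, and massless thresholds that make the mass complex.[5] None of the gauge invariant, parity-even mass terms in use is known to avoid both.

- The $\sigma$-model is not renormalizable, and its Goldstone loop survives the massless limit.[6]
- The term $A^2_{\min}$ is finite to all orders, but gives a complex mass.[7]
- The term $F D^{-2}F$ also gives a complex mass.[5]
- The term of Alexanian and Nair gives a real mass at one loop,[8] but has not been carried further.

Here we construct a local, parity-even mass term that leaves pure Yang-Mills theory at $\ell=1$. We show that **at every loop order its gap equation is gauge independent, real, and free of infrared and ultraviolet divergences.** In particular, it contains no renormalization scale. The mass term depends on two mass ratios. When all fields are given the same mass, we obtain the two-loop equation for every $N$,

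$$m^2-1.0106\,a\,m-\left(4.806-\frac{1.361}{N^2}\right)a^2=0,\tag{2}$$

whose positive root is $m=0.213g^2$ for SU(2).

Three ingredients are taken from earlier work: the cancellation of scalar loops by anticommuting partners,[9] the use of the scalar condensate as an independent variable,[10] and the gauge of Gervais and Neveu.[11] The new step is to combine the first two so that the two-loop divergence disappears from the gap equation. All statements refer to perturbation theory in dimensional regularization.

## 2. PURE GAUGE THEORY AS A HIGGS MODEL

We take the gauge group U($N$), with ${\rm tr}\,T^aT^b=\delta^{ab}$, $D_\mu=\partial_\mu-ieA_\mu$ and $e^2=g^2/2$. In the pure gauge theory the trace of $A_\mu$ is a free photon. The pole we study is that of the traceless part.

Let $\Phi$ and $\chi$ be complex $N\times N$ matrices of commuting and anticommuting scalars, on which the gauge group acts from the left. With $X=\Phi\Phi^\dagger-\chi\bar\chi$, consider

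$$\mathcal L={\rm tr}\left[\tfrac14F_{\mu\nu}^2+(D_\mu\Phi)^\dagger D_\mu\Phi+\overline{D_\mu\chi}\,D_\mu\chi+M^2\bar\chi\chi+\tfrac12z^2e^2(X-w)^2\right].\tag{3}$$

For $M=0$ this is pure Yang-Mills theory, whatever the values of $z$ and $w$. Indeed, linearize the last term with an auxiliary matrix $\Sigma$. The integrals over $\Phi$ and $\chi$ then give $\det^{-N}(-D^2+i\Sigma)$ and $\det^{N}(-D^2+i\Sigma)$, which cancel. They still cancel if both fields are given a common mass. Differentiating with respect to that mass yields

$$\langle{\rm tr}X\rangle=0\qquad(M=0).\tag{4}$$

We expand (3) about $\Phi=\sqrt w\,\mathbf 1$, with weight $e^{-S/\ell}$. The resummation is defined by

$$\langle{\rm tr}X\rangle=\frac{Nm_0^2}{g^2},\qquad M=xm_0,\qquad m_0^2=(1-\ell)m^2.\tag{5}$$

The first condition fixes $w$ order by order. At tree level the vector, Higgs and $\chi$ masses are $m_0$, $zm_0$ and $xm_0$. At $\ell=1$ we have $M=0$, and the condition reduces to the identity (4). We assume $z,x>\frac12$.

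In a BRS invariant theory, the position of the transverse pole is independent of the gauge fixing, order by order.[12] The same holds for $\langle{\rm tr}X\rangle$. Once Section 3 has shown that no other scale enters, dimensional analysis gives

$$m_{\rm pole}^2=m_0^2+\sum_{i\ge1}c_i\,(\ell a)^i\,m_0^{2-i},\tag{6}$$

with gauge independent numbers $c_i(z,x,N)$.

Insert $m_0^2=(1-\ell)m^2$, truncate after $\ell^j$ and put $\ell=1$. The Taylor coefficients of $(1-\ell)^\alpha$ through order $k$ sum to $\binom{k-\alpha}{k}$. The $j$-loop gap equation $m_{\rm pole}=m$ is therefore

$$\sum_{i=1}^{j}\binom{j-1-i/2}{j-i}\,c_i\left(\frac am\right)^i=1.\tag{7}$$

For calculations we use the complex gauge of Ref. 11. Write $\Phi=v+(h+i\theta)/\sqrt2$ with hermitian $h,\theta$, and impose $\theta=\alpha h$. This condition contains no derivatives, so its determinant is trivial in dimensional regularization. The shift $A_\mu\to A_\mu+\alpha\,\partial_\mu h/(\sqrt2ev)$ removes $\alpha$ from the quadratic action. Every graph is thus a polynomial in $\alpha$, and gauge independence for real $\alpha$ extends to $\alpha=i$.

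At $\alpha=i$ we have $\Phi=v$, while $\Phi^\dagger$ becomes $v+\sqrt2h$. Use

$$-D^2=-\partial^2+2ieA\cdot\partial+G,\qquad G=ie(\partial\cdot A-ieA^2).$$

The field $h$ then occurs only in ${\rm tr}[GX+\frac12z^2e^2(X-w)^2]$, and $X$ can replace it as an integration variable. The Gaussian integral leaves

$$\mathcal L={\rm tr}\left[\tfrac14F_{\mu\nu}^2+\frac{(\partial\cdot A-ieA^2)^2}{2z^2}+\tfrac12m_w^2A^2+\bar\chi(-\partial^2+2ieA\cdot\partial+M^2)\chi\right],\tag{8}$$

with $m_w^2=g^2w$. It also gives $\langle{\rm tr}X\rangle=Nw-\langle{\rm tr}A^2\rangle/z^2$, so (5) becomes

$$m_w^2=m_0^2+\frac{g^2}{z^2N}\langle{\rm tr}A^2\rangle.\tag{9}$$

The Higgs field is now the longitudinal part of $A_\mu$. For vanishing masses, (8) is Yang-Mills theory in the Gervais-Neveu gauge with gauge parameter $z^2$ and ghosts $\chi$. No extra scalar loop survives this limit.

## 3. FINITENESS AND REALITY TO ALL ORDERS

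**Ultraviolet finiteness.** Consider (3) in a renormalizable gauge. Treat squared scalar masses as insertions, and count vacuum expectation values as external legs. A one-particle irreducible graph with $L$ loops, $E$ legs and $n_m$ insertions of a squared mass or of ${\rm tr}X$ has degree of divergence

$$\omega=4-L-E-2n_m.$$

One-loop integrals have no poles at $d=3$. Graphs with a single leg vanish, since no field is invariant under both rotations and the global symmetries. Apart from the vacuum energy, only two cases remain. Both are logarithmic, so their poles are independent of all masses and momenta.

The first case is $L=2$, $E=2$, $n_m=0$. The Slavnov-Taylor identities allow only a scalar mass counterterm, as is familiar from the three-dimensional Higgs model.[13] Being independent of $M$, it is the same for $\Phi$ and $\chi$. It is therefore proportional to ${\rm tr}X$ and is absorbed by writing $w=w_R+\delta w$.

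The second case is $L=2$, $E=0$, with one insertion of ${\rm tr}X$. In an ordinary Higgs model this makes the condensate divergent. Here we may evaluate its mass independent pole with zero expectation value and equal masses for $\Phi$ and $\chi$. By (4), the pole vanishes.

Hence $m_{\rm pole}^2$ and $\langle{\rm tr}X\rangle$ have finite loop expansions in terms of $g^2$, $z$, $M$ and $w_R$. Since $\langle{\rm tr}X\rangle=Nw_R$ at tree level, (5) can be solved for $w_R$ with finite coefficients. Eliminating $w_R$ leaves a finite series in $g^2$, $z$, $x$ and $m_0$.

None of these four quantities is renormalized. The scale $\mu$ of dimensional regularization enters only through $g^2\mu^{3-d}$, and disappears at $d=3$. Thus every $c_i$ is finite and scale independent.

**Infrared finiteness and reality.** In (8), treat $m_w^2-m_0^2$ as an insertion. The vector propagator is

$$\frac{\delta_{\mu\nu}}{k^2+m_0^2}+\frac{(z^2-1)k_\mu k_\nu}{(k^2+m_0^2)(k^2+z^2m_0^2)}.$$

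Every denominator has a mass of at least $m_*=m_0\min(1,z,x)$.

In a one-particle irreducible self-energy graph, the two external vertices either coincide or are joined by two paths with no common line (Menger's theorem). Route half of the external momentum $p$ along each path. For $|{\rm Im}\,p|<2m_*$, every denominator then has a real part of at least

$$m_*^2-|{\rm Im}\,p|^2/4>0.$$

The self-energy is therefore analytic for $p^2>-4m_*^2$. It is real there, because the momentum space vertices are real.

For $z,x>\frac12$ this range contains $p^2=-m_0^2$. The $c_i$ are polynomials in the self-energy and its derivatives at that point, so they are real and infrared finite. This establishes the stated properties of (7) for every $j$.

## 4. THE ONE-LOOP GAP EQUATION

From now on $z=x=1$ unless stated otherwise, so that all fields have the same mass. The interaction of the vector field in (8) reduces to

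$${\rm tr}\left[2ie\,A_\nu A_\mu\partial_\mu A_\nu-\tfrac12e^2A_\mu A_\nu A_\mu A_\nu\right].$$

We strip a factor $2e$ from each cubic vertex and $4e^2$ from each quartic one. With incoming momenta, the colour-ordered vertices are

$$V_3=(\varepsilon_1\!\cdot p_2)(\varepsilon_2\!\cdot\varepsilon_3)+{\rm cyclic},\qquad V_4=\tfrac12(\varepsilon_1\!\cdot\varepsilon_3)(\varepsilon_2\!\cdot\varepsilon_4),\qquad V_\chi=\varepsilon\cdot p_\chi.\tag{10}$$

Set $m_0=1$, $n=d-2$, $D(k)=k^2+1$ and $\int_k=8\pi\int d^dk/(2\pi)^d$. Each loop then carries a factor $2a$, which we omit. The inverse propagator is $p^2+1-\Pi$.

With $y=q^2$ and $\tilde k=k+q/2$, define

$$A_0=\int_k\frac1{D(k)},\qquad\int_k\frac{\{1,\ \tilde k_\mu\tilde k_\nu\}}{D(k)D(k+q)}=\left\{B,\ \tfrac12A_0\delta_{\mu\nu}-C\,(y\delta_{\mu\nu}-q_\mu q_\nu)\right\}.\tag{11}$$

For $d=3$,

$$A_0=-2,\qquad B=\frac2q\arctan\frac q2,\qquad C=\frac{(y+4)B-4}{8y}.$$

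For general $d$, $C\simeq B/(4(d-1))$ at large $y$.

The single-trace vector and $\chi$ bubbles have the numerators

$$(d-1)\tilde k_\mu\tilde k_\nu-\tfrac{d+3}4q_\mu q_\nu+y\delta_{\mu\nu}\qquad\text{and}\qquad-\tilde k_\mu\tilde k_\nu+\tfrac14q_\mu q_\nu.$$

The seagull adds $A_0\delta_{\mu\nu}$, and (9) adds $-\frac d2A_0\delta_{\mu\nu}$.

The double-trace bubble, which affects only the U(1) component, has the numerator

$$-n\tilde k_\mu\tilde k_\nu-\tfrac{d-6}4q_\mu q_\nu-(y+k^2)\delta_{\mu\nu},$$

and its seagull is $\frac d2A_0\delta_{\mu\nu}$. Marking the double-trace parts by a tilde, we find

$$\Pi_T=y(B-nC),\qquad\Pi_L=-\tfrac n4yB,\qquad\tilde\Pi_T=B-\Pi_T,\qquad\tilde\Pi_L=B+\Pi_L.\tag{12}$$

The $\chi$ self-energy is $yB/2$.

On the mass shell $y=-1$ in three dimensions, $B$ and $C$ take the values $B_p=\ln3$ and $C_p=\frac12-\frac38\ln3$. Hence

$$\Pi_T=\tfrac12-\tfrac{11}8\ln3,\qquad\Pi_T'=\tfrac{11}{12}+\tfrac3{16}\ln3,\qquad c_1=-2\Pi_T=\tfrac{11}4\ln3-1.\tag{13}$$

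We can check this in the unitary gauge, for general $z$ and $x$. The purely vector graphs give (1). The scalar seagulls and tadpoles combine into $e^2{\rm tr}(A^2\langle X\rangle)$, which is fixed by (5). Three bubbles remain. For $p^2=-1$ and a unit vector $\varepsilon\perp p$, the vector-Higgs and $\chi$ bubbles contribute to $c_1$ the amounts

$$-\int_k\frac{1+(\varepsilon\cdot k)^2}{(k^2+1)((k+p)^2+z^2)}=\frac{z^3-z^2+2}4-\frac{z^4-4z^2+8}8\ln\Big(1+\frac2z\Big)\equiv\psi(z),$$

$$2\int_k\frac{(\varepsilon\cdot k)^2}{(k^2+x^2)((k+p)^2+x^2)}=-x-\Big(x^2-\frac14\Big)\ln\frac{2x+1}{2x-1}\equiv-\varphi(x).$$

The Higgs field couples with half the adjoint charge, so its bubble gives $\varphi(z)/4$. Altogether,

$$c_1(z,x)=\tfrac{63}{16}\ln3-\tfrac34+\psi(z)+\tfrac14\varphi(z)-\varphi(x).\tag{14}$$

At $z=x=1$ this equals (13).

## 5. THE TWO-LOOP SELF-ENERGY

The traceless components receive contributions from double-line graphs with both external legs on the same boundary. At two loops these are planar graphs, with sum $\Pi_2$, and graphs on the torus, with sum $\tilde\Pi_2/N^2$. A $\chi$ loop encloses a flavour index loop and so occurs only in the planar class.

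Let $p^2=-1$ and let $\varepsilon\perp p$ be a unit vector. Write

$$k'=k+p,\qquad q'=q+p,\qquad r=k-q,$$

$$s=\varepsilon\cdot k,\qquad t=\varepsilon\cdot q,\qquad u=p\cdot q,\qquad\eta=p\cdot r,\qquad Y=\tfrac12(k\cdot q'+k'\cdot q).$$

Denote $D(k),D(k'),D(q),D(q'),D(r)$ by $D_1,\dots,D_5$, and the mean of the first four by $\bar D$. We use

$$\langle f\rangle=\int_k\int_q\frac f{D_1D_2D_3D_4D_5},\qquad I[f]=\int_q\frac f{D_3D_4},$$

and the convergent integrals

$$H=\langle1\rangle,\qquad J=I[B],\qquad\Theta=\langle st\rangle,\qquad\Delta=\int_qB\Big(\frac1{D_4}-\frac1{D_3}\Big).$$

**Planar graphs.** The graph with five propagators has the vertices

$$\begin{aligned}V_l^{\mu\nu}&=s\delta^{\mu\nu}-k'^\mu\varepsilon^\nu+\varepsilon^\mu p^\nu,&V_u^{\mu\rho\kappa}&=q^\mu\delta^{\rho\kappa}+r^\rho\delta^{\mu\kappa}-k^\kappa\delta^{\mu\rho},\\V_r^{\rho\tau}&=t\delta^{\rho\tau}-\varepsilon^\rho q^\tau-p^\rho\varepsilon^\tau,&V_d^{\nu\tau\kappa}&=-r^\nu\delta^{\tau\kappa}-q'^\kappa\delta^{\nu\tau}+k'^\tau\delta^{\nu\kappa}.\end{aligned}$$

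The two $\chi$ triangles add $tV_l^{\mu\nu}q_\mu r_\nu-sV_r^{\rho\tau}r_\rho k'_\tau$ to their product. The total numerator is

$$K=Y^2+\tfrac54\eta^2+n\left[st(3Y+r^2)-(s^2+t^2)Y\right]+\eta\left[st-Y+\tfrac n2(st-s^2-t^2)\right].\tag{15}$$

The last term is odd under $(k,q)\to(-k',-q')$ and drops out.

To reduce the rest, insert

$$Y=\bar D-\tfrac12D_5,\qquad r^2=D_5-1,\qquad\eta=\tfrac12(D_2+D_3-D_1-D_4).$$

The symmetries of the graph give $\langle\eta^2\rangle=2\langle D_2\eta\rangle$, and $\langle\bar Df\rangle=\langle D_2f\rangle$ for symmetric $f$. Therefore

$$\langle K\rangle=\left\langle D_2\left[Y+\tfrac52\eta+n(3st-s^2-t^2)\right]\right\rangle+\tfrac12\left\langle D_5\left[n(s^2+t^2-st)-Y\right]\right\rangle-n\Theta.$$

The $k$ integrals are now of the form (11). The result is line (a) of Eq. (16) below. The other planar graphs are as follows.

- (b) Two bubbles joined by $V_4$, with numerator $\frac12V_l^{\mu\nu}V_r^{\nu\mu}$.
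- (c) Four graphs with an external leg on $V_4$. Two have the numerator $\frac12\varepsilon_\kappa V_u^{\mu\rho\kappa}V_r^{\rho\mu}$, and two have $\frac12\varepsilon_\kappa V_d^{\nu\tau\kappa}V_r^{\nu\tau}$. After reflecting the latter pair, their sum is $-n(t^2+st)-y-2\eta-k\cdot q'$ over $D_1D_3D_4D_5$.
- (d) The sunset with two vertices $V_4$.
- (e) Self-energy insertions on either line of the vector and $\chi$ bubbles.
- (f) The insertion in the seagull, together with the two-loop part of (9).

With $Z=u(y+u-t^2)$, these give

$$\begin{aligned}
\text{(a)}\quad&I\left[\tfrac12B(y-u)+\tfrac n4Bt^2+nC(y-t^2)\right]-\tfrac18B_p^2+n(C_pB_p-\Theta),\\
\text{(b)}\quad&\tfrac58B_p^2,\\
\text{(c)}\quad&\tfrac12I\left[B(u-3y-3nt^2)\right],\\
\text{(d)}\quad&\tfrac d4I[BD_3],\\
\text{(e)}\quad&I\left[\Big(2\Pi_T\big((d-1)t^2-1\big)+2(\Pi_L-\Pi_T)Z/y-t^2yB\Big)/D_3\right],\\
\text{(f)}\quad&\Big(\frac1d-\frac12\Big)\int_q\frac{(d-1)\Pi_T+\Pi_L}{D_3^2}.
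\end{aligned}\tag{16}$$

At large $y$ the angular average of each integrand behaves as a constant times $B/y$. The constants of (a), (c), (d), (e) and (f) add up to

$$\frac{d-1}d-\frac{3(d-1)}d+\frac d4+\frac{3d-4}{2d}+\frac{2-d}4=0.\tag{17}$$

This confirms the cancellation found in Section 3. Since (17) holds for every $d$, no finite remainder of the form $(d-3)/(d-3)$ arises. We may set $d=3$ in the summed integrand.

**Graphs on the torus.** These have a single boundary, so the external legs are summed over all positions. The vertices $V_l$ and $V_r$ become

$$\tilde V_l^{\mu\nu}=\varepsilon^\mu k'^\nu-k^\mu\varepsilon^\nu,\qquad\tilde V_r^{\rho\tau}=q^\rho\varepsilon^\tau-\varepsilon^\rho q'^\tau.$$

A quartic vertex becomes $\frac12(\varepsilon^\mu\delta^{\nu\rho}+{\rm cyclic})$ if it carries one external leg, and $\delta^{\mu\nu}+2\varepsilon^\mu\varepsilon^\nu$ if it carries two. In the graph with five propagators, $V_d$ has the opposite orientation,

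$$\tilde V_d^{\nu\tau\kappa}=-q'^\nu\delta^{\tau\kappa}-r^\tau\delta^{\nu\kappa}+k'^\kappa\delta^{\nu\tau}.$$

Contracting $\tilde V_lV_u\tilde V_d\tilde V_r$ and using the symmetries under the integral, we obtain

$$\begin{aligned}\langle\tilde K\rangle&=2\left\langle r^2\,k\!\cdot\!q-(k\!\cdot\!k')(r\!\cdot\!q)+st\,(2k\!\cdot\!q+r\!\cdot\!q')-s^2q^2-t^2k^2\right\rangle\\&=\left\langle(D_5-1)(3\bar D-D_5-\tfrac32)-\tfrac12(k\!\cdot\!k'-q\!\cdot\!q')^2+st(4\bar D-3D_5-1)-4t^2(D_2-1)\right\rangle.\end{aligned}$$

By (11), the four terms in the second line integrate to

$$A_0B_p-3J+\tfrac32H,\qquad I[B(D_3+\tfrac u2)]-A_0B_p,\qquad2I[Bt^2]-\Theta,\qquad4\langle t^2\rangle-4I[Bt^2].$$

Graph (b) vanishes, because $\tilde V_l$ is traceless. The remaining contributions are

$$\begin{aligned}
\text{(a)}\quad&I\left[B(D_3+\tfrac u2-2t^2)\right]-3J+\tfrac32H-\Theta+4\langle t^2\rangle,\\
\text{(c)}\quad&\tfrac12I\left[B\big((d+2)(t^2-y)-u\big)\right],\\
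\text{(d)}\quad&\tfrac{d+2}4I[BD_3],\\
\text{(e)}\quad&-I\left[\Big(\tilde\Pi_T\,q'^2(1-t^2/y)+\tilde\Pi_L\,(y-2t^2+t^2q'^2/y)\Big)/D_3\right],\\
\text{(f)}\quad&\frac1d\int_q\frac{(d-1)\tilde\Pi_T+\tilde\Pi_L}{D_3^2}.
\end{aligned}\tag{18}$$

Taking (e) and (f) together, the coefficients of $B/y$ again cancel for every $d$:

$$\frac{d-2}d-\frac{(d+2)(d-1)}{2d}+\frac{d+2}4+\frac{(d-2)^2}{4d}=0.\tag{19}$$

There is a further check. With massless propagators, only the terms $I[\cdots]$ of (18) remain, and they cancel up to scaleless integrals. This is required by the decoupling of the U(1) field in the pure gauge theory.

## 6. THE TWO-LOOP GAP EQUATION

Set $d=3$ and $D=y+1$, so that $D_4=y+2u$. Averaging over $\varepsilon$ replaces $t^2$ by $(y+u^2)/2$. Let $\gamma=\frac1{2q}\arctan\frac2q$ be the angular average of $1/D_4$. The other averages we need are

$$\frac u{D_4}\to\frac{1-y\gamma}2,\qquad\frac{t^2}{D_4}\to\frac{y(y+4)\gamma-y}8,\qquad\frac Z{D_4}\to\frac{y^3\gamma-y^2}{16}+\frac y{12}.$$

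The integrands in (16) sum to

$$B\,\frac{(2y^3+15y^2-68y+24)\gamma-2y^2-11y}{32D^2}+yC\,\frac{(20-13y-4y^2)\gamma+4y+5}{8D^2}.$$

Eliminating $C$, and treating (18) in the same way, gives

$$\begin{aligned}
\Pi_2={}&\tfrac12B_p^2+C_pB_p-\Theta+\frac1{64}\int_qB\left[\Big(\frac{297}{D^2}-\frac{170}D+1\Big)\gamma-\frac1D+\frac{21}{D^2}\right]\\&+\frac1{16}\int_q\left[\Big(4+\frac5D-\frac{29}{D^2}\Big)\gamma-\frac4D-\frac1{D^2}\right],\\
\tilde\Pi_2={}&-3J+\tfrac32H-\Theta+4\langle t^2\rangle+\frac1{64}\int_qB\left[\Big(\frac{145}{D^2}+\frac{54}D+25\Big)\gamma-\frac{25}D+\frac{29}{D^2}\right]\\&+\frac1{16}\int_q\left[\Big(\frac1D-\frac5{D^2}\Big)\gamma-\frac1{D^2}\right].
\end{aligned}\tag{20}$$

Averaging over $\varepsilon$ also allows the replacements

$$2st\to Y-\tfrac14+\tfrac14(D_2-D_1)(D_4-D_3),\qquad2t^2\to\tfrac12(D_3+D_4)-\tfrac34+\tfrac14(D_4-D_3)^2.$$

Since $\langle(D_2-D_1)(D_4-D_3)\rangle=-2\Delta$ and $\langle(D_4-D_3)^2\rangle=-\Delta-J$, it follows that

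$$\Theta=\tfrac12J-\tfrac14\ln^23-\tfrac18H-\tfrac14\Delta,\qquad\langle t^2\rangle=\tfrac18(3J-3H-\Delta).$$

The remaining scalar integrals are of a standard type.[14] They follow from

$$B=2\int_2^\infty\frac{d\lambda}{y+\lambda^2},\qquad\int_q\frac\gamma{y+\lambda^2}=\ln\Big(1+\frac2\lambda\Big),\qquad\int_q\frac1{(y+\lambda^2)D}=\frac2{\lambda+1},$$

by partial fractions and differentiation with respect to a mass. One finds

$$\int_q\frac\gamma D=\ln3,\qquad\int_q\frac\gamma{D^2}=\frac13,\qquad\int_q\frac1{D^2}=1,\qquad\int_q\Big(\gamma-\frac1D\Big)=0,\qquad\int_q\frac B{D^2}=\frac23,$$

$$\Delta=4+4\ln3-12\ln2,\qquad\int_q\frac{B\gamma}{D^2}=\frac J2-\frac43\ln3+2\ln2,$$

$$J=\int_q\frac{B\gamma}D=\ln^23-\int_0^1\frac{\ln(1+\tau)}{1-\tau^2/4}\,d\tau=0.765287.$$

For $H$, combine $D_1D_2$ and $D_3D_4$ with Feynman parameters $\alpha$ and $\beta$. In position space each squared propagator is a pure exponential, with mass $\omega_\alpha=\sqrt{1-\alpha+\alpha^2}$ or $\omega_\beta$. The position integral is then elementary:

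$$H=\int_0^1\!\!\int_0^1\frac{d\alpha\,d\beta}{\omega_\alpha\omega_\beta\left[(1+\omega_\alpha+\omega_\beta)^2-(\alpha-\beta)^2\right]}\simeq0.15495.$$

Inserting these integrals in (20),

$$\begin{aligned}\Pi_2&=\tfrac18H-\tfrac{107}{128}J+\tfrac38\ln^23-\tfrac{69}{16}\ln3+\tfrac{195}{32}\ln2+\tfrac{59}{96}=-0.0671,\\\tilde\Pi_2&=\tfrac18H-\tfrac3{128}J+\tfrac14\ln^23-\tfrac{115}{48}\ln3+\tfrac{91}{32}\ln2+\tfrac{67}{96}=0.3401.\end{aligned}\tag{21}$$

Solving the pole condition to second order gives $c_2=-4(\Pi_2+\Pi_T\Pi_T'+\tilde\Pi_2/N^2)$. With (13),

$$\begin{aligned}c_2={}&-\tfrac12H+\tfrac{107}{32}J-\tfrac{15}{32}\ln^23+\tfrac{263}{12}\ln3-\tfrac{195}8\ln2-\tfrac{103}{24}\\&-\frac1{N^2}\left(\tfrac12H-\tfrac3{32}J+\ln^23-\tfrac{115}{12}\ln3+\tfrac{91}8\ln2+\tfrac{67}{24}\right).\end{aligned}\tag{22}$$

For $j=2$, Eq. (7) reads $m^2-\frac12c_1am-c_2a^2=0$, which is Eq. (2). Since $c_2>0$ for all $N\ge2$, there is exactly one positive root:

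| $m/(g^2N)$ | $N=2$ | $N=3$ | $N=\infty$ |
|---|---|---|---|
| one loop | 0.0804 | 0.0804 | 0.0804 |
| two loops | 0.1066 | 0.1083 | 0.1096 |

To summarize, neither massless thresholds nor infinities obstruct a gauge invariant, parity-even gap equation at any order. At two loops the present equation has a unique positive solution, with no subtraction prescription or scale to be chosen.

The construction does not supply a small parameter. We have not shown that (7) has positive roots for $j\ge3$, or that such roots converge. The two-loop correction is 33% for SU(2), compared with 15% in the $\sigma$-model. The value $0.213g^2$ lies below both the $\sigma$-model result $0.33g^2$ [4] and the Landau gauge lattice estimate $0.35(1)g^2$,[15] and we do not claim that it is more accurate.

As in earlier schemes, the result at finite order depends on the mass term. Equation (14) makes this explicit: $c_1$ takes every real value as $z$ and $x$ vary, including the value in (1). Gauge invariance, reality and finiteness therefore do not by themselves fix the magnetic mass. At two loops, the difference between the two schemes is about three times the scale variation found in Ref. 4, so that variation understates the uncertainty of the method.
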